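# The adjoint representation of the small quantum group in arbitrary rank

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

**1.1.** Let $\mathfrak g$ be a simple complex Lie algebra with $N$ positive roots and Coxeter number $h$. Fix an odd integer $l>h$, prime to the index of connection, and prime to $3$ in type $G_2$. To a primitive $l$-th root of unity $q$, Lusztig [Lu] attached the quantum group with divided powers $U$ and its finite dimensional Hopf subalgebra $\mathfrak u$. The formula $x\cdot y=\sum x_{(1)}yS(x_{(2)})$ makes $\mathfrak u$ a module over $U$, and hence over itself. This is the adjoint representation $\mathbf{ad}$.

**1.2.** For $\mathfrak g=sl_2$, Ostrik [O] wrote $\mathbf{ad}$ as an explicit sum of simple and projective modules. His motivation was to locate its semisimple part, which enters the theory of conformal blocks in higher genus [BFS]. In higher rank, Bezrukavnikov and Lachowska [BL] computed the cohomology of the principal block of $\mathbf{ad}$, and Lachowska and Qi [LQ] counted the summands isomorphic to the projective cover of the trivial module. As is pointed out in [LQ], $sl_2$ has remained the only case in which $\mathbf{ad}$ is described.

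We find, for every $\mathfrak g$, all indecomposable summands of nonzero quantum dimension, with multiplicities, in $\mathbf{ad}$ and in its tensor powers.

Let $Q$ be the root lattice and put
$$\Omega=\{\lambda\in Q:\ 0<\langle\lambda+\rho,\alpha^\vee\rangle<l\ \text{ for all }\alpha>0\}.$$
Let $L(\lambda)$ be the simple $U$-module of highest weight $\lambda$. For $\lambda\in\Omega$, let $T_\lambda$ be the translation functor from the principal block to the block of $\lambda$, and let $n_\lambda$ be the number of direct summands $L(\lambda)$ in
$$\widehat{\mathbf{ad}}=\bigoplus_{\mu\in\Omega}L(\mu)^*\otimes L(\mu).$$
Thus $n_\lambda$ is a sum of fusion coefficients, and $n_0=|\Omega|$. Call a module *singular* if its support variety over $\mathfrak u$ is smaller than the nilpotent cone. All direct summands of a singular module have quantum dimension zero.

**1.3. Main theorem.** *There are $U$-modules $A_0=\mathbb C,A_1,\dots,A_N$ in the principal block and a singular $U$-module $S$ such that, with $A_p(\lambda)=T_\lambda A_p$,*
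$$\mathbf{ad}\simeq S\oplus\bigoplus_{\lambda\in\Omega}\ \bigoplus_{p=0}^{N}A_p(\lambda)^{\oplus(N+1-p)n_\lambda}.$$

*(i) The modules $A_p(\lambda)$ are indecomposable and pairwise nonisomorphic, and*
$$\dim_qA_p(\lambda)=(-1)^p\left(\binom{2N}{p}-\binom{2N}{p-2}\right)\dim_qL(\lambda)\ne0 .$$
*In particular, $L(\lambda)=A_0(\lambda)$ is a direct summand of $\mathbf{ad}$ exactly $(N+1)n_\lambda$ times.*

*(ii) If $\mathfrak g\ne sl_2$, they remain indecomposable and pairwise nonisomorphic over $\mathfrak u$.*

*(iii) If $\mathfrak g\ne sl_2$, then $A_N(\lambda)$ is neither simple nor projective. So $\mathbf{ad}$ is a sum of simple and projective modules only for $sl_2$.*

**1.4.** Write $M\approx M'$ if $M$ and $M'$ become isomorphic after their singular summands are deleted.

**Theorem.** *The $A_p$ belong to a family of indecomposable modules $A_\pi$, indexed by the irreducible representations $\pi$ of $Sp(2N)$, in which $A_p$ corresponds to the $p$-th fundamental representation. We have*
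$$A_\pi\otimes A_{\pi'}\approx\bigoplus_{\pi''}A_{\pi''}^{\oplus[\pi\otimes\pi':\pi'']}.$$
*For $\lambda_1,\dots,\lambda_k\in\Omega$, let $v_g(\lambda)$ be the number of summands $L(\lambda)$ in $\widehat{\mathbf{ad}}^{\otimes g}\otimes\bigotimes_iL(\lambda_i)$. Then*
$$\mathbf{ad}^{\otimes g}\otimes\bigotimes_iL(\lambda_i)\approx\bigoplus_{\pi,\ \lambda\in\Omega}(T_\lambda A_\pi)^{\oplus[(\Lambda\mathbb C^{2N})^{\otimes g}:\pi]\,v_g(\lambda)}.$$
*In particular, the number of trivial summands, over $U$ and for $\mathfrak g\ne sl_2$ also over $\mathfrak u$, is*
$$v_g(0)\prod_{1\le i\le j\le g}\frac{2N+i+j}{i+j}.$$

Here $v_g(0)$ is the dimension of the space of genus $g$ conformal blocks of the fusion category with simple objects $L(\mu)$, $\mu\in\Omega$.

**1.5.** In type $A$ we also count projective summands. Let $P(\lambda)$ be the projective cover of $L(\lambda)$ over $\mathfrak u$. Let $\Gamma$ be the group of $l$-torsion points in a maximal torus of the adjoint group, and $W$ the Weyl group.

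**Theorem.** *Let $\mathfrak g=sl_n$. Let $\lambda=(\lambda_1,\dots,\lambda_n)$, $\sum\lambda_i=0$, be a dominant integral weight with $a(\lambda):=\sum\max(\lambda_i,0)<l$. Suppose that $L(\lambda)$ is tilting and is simple over $\mathfrak u$. Then the multiplicity of $P(\lambda)$ in $\mathbf{ad}$ is*
$$\sum_{t\in\Gamma/W}\operatorname{ch}L(\lambda)(t).$$

The supposition holds in the closed first alcove. For $n\le4$ so does the inequality, because then $a(\lambda)\le\lambda_1-\lambda_n$.

For $sl_2$ we have $N=1$ and $n_{2i}=\frac{l-1}2-i$. The terms $p=0$ and $p=1$ of 1.3 give the multiplicities $l-1-2i$ and $\frac{l-1}2-i$ found in [O] for $L(2i)$ and $L(2l-2-2i)$. Theorem 1.5 gives $\frac{l+1}2+i$ for $P(2i)$. So all the multiplicities of [O] are special cases of ours.

In rank at least two our decomposition is not complete: beyond 1.5 we do not decompose $S$. We also do not compute the characters of the $A_p$ with $p>0$.

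**1.6.** The proof takes the fibre of cohomology at a regular nilpotent element. This turns the principal block of $\mathbf{ad}$ into an exterior algebra, as the formula of [BL] suggests, and we show that its Lefschetz decomposition lifts to $\mathbf{ad}$ itself.

Working modulo singular modules is due to Gruber [Gru], who defines them by tilting complexes. Lemma 3.3(b) is a version of his linkage principle for tensor products. Exterior algebras and their Lefschetz decomposition occur in Kerler's homology TQFT [Ke]. The Lie algebra of Section 7 is in the spirit of [LL], and the reduction of traces in 6.3 is in the spirit of [BHLW].

## 2. Notations

**2.1.** Let $G$ be the adjoint group of $\mathfrak g$, and $m_1,\dots,m_r$ its exponents. Let $\mathcal C$ be the ribbon category of finite dimensional $Q$-graded $U$-modules of type 1. Its $R$-matrix lies in $\mathfrak u\otimes\mathfrak u$. We use ind-objects freely.

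The quantum Frobenius map identifies $G$-modules with the objects of $\mathcal C$ on which $\mathfrak u$ acts trivially. The braiding of such an object with any other is the flip. Since $l$ is prime to the index of connection, every simple $\mathfrak u$-module is a summand of a simple object of $\mathcal C$.

**2.2.** We recall some facts from [An], [AP]. We have $\mathcal C=\bigoplus_{\mu\in\bar\Omega}\mathcal C_\mu$, where $\bar\Omega\subset Q$ is defined by the nonstrict inequalities. Each $\mathcal C_\mu$ is stable under tensoring with $G$-modules, and the category of $\mathfrak u$-modules splits accordingly. Denote the projections by $\operatorname{pr}_\mu$. For $\lambda\in\Omega$ the functor $T_\lambda=\operatorname{pr}_\lambda(-\otimes L(\lambda))$ is an equivalence $\mathcal C_0\to\mathcal C_\lambda$.

Every object of $\mathcal C_\mu$ is quasi-isomorphic to a bounded complex of tilting modules from $\mathcal C_\mu$. Tensor products of tilting modules are tilting. The $L(\lambda)$, $\lambda\in\Omega$, are tilting and have nonzero quantum dimension. The other indecomposable tilting modules are called *negligible*. Their direct sums form a tensor ideal among tilting modules.

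**2.3.** Let $\mathcal O=\bigoplus\mathcal O_\mu\subset U^*$ be the span of the matrix coefficients of $\mathcal C$. It is a $U\otimes U$-module, and $\mathcal O_\mu$ is the coend of $M^*\boxtimes M$ over $M\in\mathcal C_\mu$.

By [DL] and [AG] (see also [BL, §2.3]), $\mathcal O$ is injective over either copy of $\mathfrak u$, and the invariants form the central subalgebra $\mathbb C[G]$. Moreover $\mathcal O$ is flat over $\mathbb C[G]$, and $\mathcal O/\mathfrak m\mathcal O=\mathfrak u^*$, where $\mathfrak m$ is the ideal of $1\in G$.

**2.4.** We regard $U\otimes U$-modules as $U$-modules through the coproduct. Let $X\odot X'$ be the tensor product of $U\otimes U$-modules, formed with the opposite coproduct on the first copy of $U$. The ordinary product $\mathcal O\odot\mathcal O\to\mathcal O$ is then equivariant.

The braiding gives a natural isomorphism of $U$-modules $X\otimes X'\simeq X\odot X'$. Composing it with the ordinary product gives the braided product on $\mathcal O$. With this product and the ordinary coproduct, $\mathcal O$ and $\mathfrak u^*$ are braided Hopf algebras. The double braiding defines a Hopf pairing $\omega:\mathfrak u^*\otimes\mathfrak u^*\to\mathbb C$ in $\mathcal C$.

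The algebra $\mathfrak u$ is factorizable. So $\omega$ is nondegenerate, and the Drinfeld map $\mathfrak u^*\to\mathfrak u$ is an isomorphism of algebras and of $U$-modules. For all this see [Ly]. We identify $\mathbf{ad}$ with $\mathfrak u^*$ and put $\mathbf{ad}_\mu=\mathcal O_\mu/\mathfrak m\mathcal O_\mu$. Thus $\mathbf{ad}=\bigoplus\mathbf{ad}_\mu$ as a coalgebra in $\mathcal C$.

**2.5.** Let $(e,\eta,f)$ be the standard principal $sl_2$-triple. The centralizer $Z\subset G$ of $e$ is connected; let $\mathfrak z$ be its Lie algebra. Put $\mathsf E=\mathfrak g/\mathfrak z$, a $Z$-module of dimension $2N$, with the symplectic form
$$\langle x,y\rangle=\kappa(e,[x,y]),$$
where $\kappa$ is the Killing form. Grade $\mathsf E$ by the eigenvalue of $\operatorname{ad}\eta$ plus one. The form has degree zero, and $\mathsf E$ is a sum of $e$-chains with degrees $-2m_i+1,-2m_i+3,\dots,2m_i-1$.

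## 3. $\mathfrak u$-modules

**3.1.** By [GK], $R=H^\bullet(\mathfrak u,\mathbb C)$ is the ring of functions on the nilpotent cone $\mathcal N$, with linear functions in degree 2. For an ind-object $M$ of $\mathcal C$, the cohomology $H^\bullet(\mathfrak u,M)$ is a graded $G$-equivariant $R$-module. Put
$$\Phi(M)=H^\bullet(\mathfrak u,M)\otimes_R\mathbb C_e .$$
This is a $Z$-module, graded by cohomological degree plus the eigenvalue of $\eta$. The eigenvalues of $\eta$ are even, so this grading has the parity of the cohomological one. For a $G$-module $V$ we have $\Phi(V\otimes M)=V\otimes\Phi(M)$.

The fibre at $e$ is an equivalence between equivariant sheaves on the open orbit $Ge$ and $Z$-modules. Hence $\Phi$ turns short exact sequences into long ones, and $\Phi(M)=0$ exactly when $H^\bullet(\mathfrak u,M)$ is a torsion $R$-module. Also $\Phi$ commutes with direct limits.

The cup product gives maps $\Phi(M)\otimes\Phi(M')\to\Phi(M\otimes M')$. By naturality of the braiding, they carry the flip with the Koszul sign to the braiding.

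**3.2.** A finite dimensional $\mathfrak u$-module $M$ is singular when $\operatorname{Ext}^\bullet_{\mathfrak u}(M,M)$ is a torsion $R$-module. For $M\in\mathcal C$ this means $\Phi(M\otimes M^*)=0$, and it implies $\Phi(M)=0$.

Singular modules are closed under summands, duals, and tensoring with any module. If two terms of a short exact sequence are singular, so is the third. If $\dim_qM\ne0$, then $\mathbb C$ is a summand of $M\otimes M^*$, so $M$ is not singular.

Bezrukavnikov [B, §3.2] proved the following. The cohomology of the indecomposable tilting module of highest weight $w\cdot0$ is supported in the closure of the nilpotent orbit attached to the two-sided cell of $w$. For $w\ne1$ this orbit is not regular. So $\Phi$ kills negligible tilting modules. Applying this to $\mathsf T\otimes\mathsf T^*$, we see that every negligible tilting module $\mathsf T$ is singular.

**3.3. Lemma.** *(a) The modules in a block $\mu\notin\Omega$ are singular.*

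*(b) If $M$ lies in the block $0$ and $M'$ in the block $\mu$, then $\operatorname{pr}_\nu(M\otimes M')$ is singular for $\nu\ne\mu$. Both (a) and (b) hold for $\mathfrak u$-modules as well.*

*(c) For $M\in\mathcal C_0$ and any $M'$, the map $\Phi(M)\otimes\Phi(M')\to\Phi(M\otimes M')$ is bijective.*

*(d) For $M\in\mathcal C_0$, the superdimension of $\Phi(M)$ is $\dim_qM$, and $M$ is singular if $\Phi(M)=0$.*

**Proof.** By 2.2 and the long exact sequences, it suffices to check (a), (b), (c) and the dimension formula when $M$ is an indecomposable tilting module. In (a) it is then singular. In the other cases it is either $\mathbb C$ or singular, and the claims are clear. For $\mathfrak u$-modules, filter by simple modules and use 2.1. The last claim follows from (c) with $M'=M^*$. $\square$

Let $\mathcal C'$ consist of the $M\in\mathcal C$ with $M\approx\operatorname{pr}_0M$. It is closed under tensor products, duals and summands. The functor $\Phi$ is braided monoidal on $\mathcal C'$, and there it kills only singular modules. Since $\Phi(M)=\Phi(\operatorname{pr}_0M)$, we have $\Phi(M^*)=\Phi(M)^*$ for all $M\in\mathcal C$. Finally,
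$$M\otimes L(\lambda)\approx T_\lambda M\qquad(M\in\mathcal C_0,\ \lambda\in\Omega).\tag{1}$$

**3.4. Lemma.** *If $L(\nu)\in\mathcal C_0$, then $\Phi(L(\nu))$ vanishes in degrees greater than*
$$d(\nu)=\sum_{\alpha>0}\lfloor\langle\nu+\rho,\alpha^\vee\rangle/l\rfloor .$$

**Proof.** We prove the bound for both $L(\nu)$ and the Weyl module $\mathsf V(\nu)$, by induction on $d(\nu)$. The case $\nu=0$ is clear.

Let $\nu\ne0$ and embed $\mathsf V(\nu)$ in the tilting module $\mathsf T(\nu)$, which $\Phi$ kills. By the strong linkage principle, the quotient is filtered by Weyl modules with smaller $d$. This gives the bound for $\mathsf V(\nu)$. The kernel of $\mathsf V(\nu)\to L(\nu)$ has composition factors with smaller $d$, which gives the bound for $L(\nu)$. $\square$

## 4. The blocks of the adjoint representation

**4.1. Lemma.** *(a) $\mathbf{ad}_\mu$ is singular for $\mu\notin\Omega$, and $\mathbf{ad}_0\in\mathcal C'$.*

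*(b) The product $\mathbf{ad}_0\otimes\mathbf{ad}_0\to\mathbf{ad}$ is the sum of a morphism into $\mathbf{ad}_0$ and a morphism factoring through a singular module.*

*(c) For $\mu\in\Omega$, the module $\mathbf{ad}_0\otimes L(\mu)^*\otimes L(\mu)$ is the direct sum of a singular module and a module which the product maps isomorphically onto $\mathbf{ad}_\mu$.*

**Proof.** As a $\mathfrak u\otimes\mathfrak u$-module, $\mathbf{ad}_\mu$ has composition factors $X^*\boxtimes Y$ with $X,Y$ in the block $\mu$. So (a) follows from 3.3(a),(b).

Decompose $\mathcal O_0\odot\mathcal O_0$ into blocks for $U\otimes U$. The components are stable under both actions of $\mathbb C[G]$. So we obtain a decomposition of $\mathbf{ad}_0\odot\mathbf{ad}_0\simeq\mathbf{ad}_0\otimes\mathbf{ad}_0$ in $\mathcal C$. The product maps the component $(0,0)$ to $\mathbf{ad}_0$. Any other component is filtered, over $\mathfrak u$, by modules
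$$\operatorname{pr}_\nu(X'\otimes X)\otimes\operatorname{pr}_{\nu'}(Y\otimes Y'),\qquad(\nu,\nu')\ne(0,0),$$
with $X,X',Y,Y'$ in the block $0$. These are singular by 3.3(b). This proves (b).

Decompose $\mathcal O_0\odot(L(\mu)^*\boxtimes L(\mu))$ in the same way. Its component in the block of $L(\mu)^*\boxtimes L(\mu)$ is the coend of $(T_\mu M)^*\boxtimes T_\mu M$ over $M\in\mathcal C_0$. As $T_\mu$ is an equivalence, the product maps this component isomorphically onto $\mathcal O_\mu$. The map is $\mathbb C[G]$-linear, so we can reduce it modulo $\mathfrak m$. The other components become singular, as before. $\square$

Consequently
$$\mathbf{ad}\approx\mathbf{ad}_0\otimes\widehat{\mathbf{ad}}.\tag{2}$$
Put $H=\Phi(\mathbf{ad}_0)$. By (a) and (b), it is a subalgebra of $\Phi(\mathbf{ad})$ and a graded bialgebra with the Koszul sign rule. It is graded commutative, because $H^\bullet(\mathfrak u,\mathbf{ad})$ is the Hochschild cohomology ring of $\mathfrak u$ [GK].

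For $\mu\in\Omega$, let $\chi_\mu\in\mathbf{ad}$ be the image of the canonical invariant of $L(\mu)^*\otimes L(\mu)$. That invariant spans a direct summand, and $\Phi$ kills the complement. So by (c) there are morphisms
$$j:\mathbf{ad}_0^{\oplus\Omega}\to\mathbf{ad},\quad j\big((y_\mu)\big)=\sum y_\mu\chi_\mu,\qquad\quad j':\mathbf{ad}\to\mathbf{ad}_0^{\oplus\Omega},$$
such that $\Phi(j)$ and $\Phi(j')$ are mutually inverse.

**4.2. Lemma.** *The inclusion $\mathbb C[G]\subset\mathcal O_0$ induces a surjection $\mathbb C[G]=\Phi(\mathbb C[G])\to\Phi(\mathcal O_0)$ whose kernel is the ideal of $Z$.*

**Proof.** For a $U\otimes U$-module $X$, let $\Phi_2(X)$ be the fibre of $H^\bullet(\mathfrak u\otimes\mathfrak u,X)$ at $(e,e)$. Restriction along the coproduct gives a natural map $\Phi_2(X)\to\Phi(X)$. For $X=M\boxtimes M'$ with $M,M'\in\mathcal C_0$ it is the isomorphism 3.3(c). By long exact sequences and direct limits, it is an isomorphism for $X=\mathbb C[G]$ and for $X=\mathcal O_0$. So we may replace $\Phi$ by $\Phi_2$. We may then replace $\mathcal O_0$ by $\mathcal O$, since the other blocks have no cohomology over $\mathfrak u\otimes\mathfrak u$.

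Consider the $G\times G$-equivariant map of $R\otimes R\otimes\mathbb C[G]$-modules
$$\iota:\ R\otimes R\otimes\mathbb C[G]=H^\bullet(\mathfrak u\otimes\mathfrak u,\mathbb C[G])\longrightarrow H^\bullet(\mathfrak u\otimes\mathfrak u,\mathcal O).$$
The module $\mathcal O$ is injective over the second copy of $\mathfrak u$, with invariants $\mathbb C[G]$. So $\iota$ restricts to an isomorphism on $R\otimes1\otimes\mathbb C[G]$. Thus $\iota$ is onto, and its kernel is the ideal of the graph of a morphism $\mathcal N\times G\to\mathcal N$.

Compose $\iota$ with restriction along the coproduct and with the counit $\mathcal O\to\mathbb C$. The result is $a\otimes a'\otimes\varphi\mapsto aa'\varphi(1)$. Hence the graph contains all points $(x,x,1)$. Being $G\times G$-stable, it equals $\{(x,y,g):x=gy\}$. Its fibre over $(e,e)$ is $Z$. $\square$

**4.3. Proposition.** *There is an isomorphism $H\simeq\Lambda\mathsf E$ of graded algebras with $Z$-action under which $\mathsf E$ consists of primitive elements.*

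**Proof.** Choose a $G$-equivariant splitting $\mathfrak g^*=\mathfrak m/\mathfrak m^2\to\mathfrak m$. The common zero scheme of its image is the disjoint union of the reduced point $1$ and a closed conjugation-stable subscheme. Choose an invariant function $\varphi$ with $\varphi(1)=1$ which vanishes on the latter.

The Koszul complex $\mathbb C[G][\varphi^{-1}]\otimes\Lambda\mathfrak g^*$ resolves $\mathbb C$. By flatness, $\mathcal O[\varphi^{-1}]\otimes\Lambda\mathfrak g^*$, with $\Lambda^p$ in degree $-p$, is a differential graded algebra of ind-objects of $\mathcal C$ which resolves $\mathbf{ad}$. Filter it by $p$, take hypercohomology over $\mathfrak u$, and pass to the fibre at $e$. We get a multiplicative $Z$-equivariant spectral sequence
$$E^1_p=\Phi(\mathcal O[\varphi^{-1}])\otimes\Lambda^p\mathfrak g^*\ \Longrightarrow\ \Phi(\mathbf{ad}),$$
in which $d^s$ lowers $p$ by $s$. It is a direct sum over $\mu\in\bar\Omega$.

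By 4.2, the summand $\mu=0$ of $E^1$ is a subalgebra, namely the Koszul complex of $\mathbb C[Z][\varphi^{-1}]$. Since $Z$ is smooth, its second page is
$$\operatorname{Tor}^{\mathbb C[G]}_\bullet(\mathbb C[Z],\mathbb C)=\Lambda^\bullet(\mathfrak z^\perp).$$
This algebra is generated by the part $p=1$, on which all $d^s$ with $s\ge2$ vanish. So this summand degenerates, and $\operatorname{gr}H=\Lambda(\mathfrak z^\perp)$.

Here $\mathfrak z^\perp$ is graded by the eigenvalue of $\eta$ minus one. The Killing form and $\operatorname{ad}e$ give $\mathfrak z^\perp\simeq[e,\mathfrak g]\simeq\mathsf E$ as graded $Z$-modules. The part $p\le1$ of the filtration of $H$ splits by parity as $\mathbb C\oplus\mathsf E$. Since $H$ is graded commutative, we obtain $H\simeq\Lambda\mathsf E$.

Let $I$ be the maximal ideal of $H$. The dual $H^*$ is a connected cocommutative superbialgebra. By the Milnor–Moore theorem, it is the enveloping algebra of the Lie superalgebra $(I/I^2)^*$. The latter is purely odd, hence abelian. Therefore $H$ is the exterior algebra on its primitive elements. These form a graded $Z$-module isomorphic to $I/I^2\simeq\mathsf E$. $\square$

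**4.4.** Let $\psi\in\operatorname{End}_U(\mathbf{ad}_0)$ be the coproduct, followed by the product and the projection to $\mathbf{ad}_0$. By 4.3, $\Phi(\psi)$ acts on $\Lambda^p\mathsf E$ as $2^p$. Let $B_p$ be the generalized eigenspace of $\psi$ for $2^p$. Then
$$\mathbf{ad}_0\approx\bigoplus_{p=0}^{2N}B_p,\qquad\Phi(B_p)=\Lambda^p\mathsf E .$$
By Lemma 7.1(a), the graded $Z$-endomorphisms of $\mathsf E$ are scalars. So $B_1$ has exactly one nonsingular indecomposable summand $B$. It lies in $\mathcal C_0$, and $\Phi(B)=\mathsf E$.

**Lemma.** $B\simeq B^*$.

**Proof.** Let $\alpha:\mathbf{ad}\to\mathbf{ad}^*$ be the isomorphism given by $\omega$. Let $i:B\to\mathbf{ad}$ be the inclusion and $i'$ a retraction. The endomorphism
$$\beta=i'\,\alpha^{-1}\,j'^*\,j^*\,\alpha\,i$$
of $B$ satisfies $\Phi(\beta)=1$ and factors through $(\mathbf{ad}_0^*)^{\oplus\Omega}$. Up to a morphism factoring through a singular module, it is therefore a sum of composites $\beta_{p,\mu}:B\to B_p^*\to B$. After applying $\Phi$, the first arrow is given by the pairing
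$$\omega(x,y\chi_\mu),\qquad x\in\mathsf E,\ y\in\Lambda^p\mathsf E .$$

For $p=0$ this pairing vanishes by parity. Since $x$ is primitive and $\omega$ is a Hopf pairing, $\omega(x,-)$ kills any product of two elements of the augmentation ideal of $\Phi(\mathbf{ad})$. So the pairing also vanishes for $p\ge2$.

Hence some $\Phi(\beta_{1,\mu})$ is a nonzero scalar. Then $\beta_{1,\mu}$ is not nilpotent, so it is invertible. Thus $B$ is a summand of $B_1^*\approx B^*$. $\square$

## 5. The proof of the main theorem

**5.1.** Let $\mathcal T\subset\mathcal C'$ consist of the summands of direct sums of tensor powers of $B$ and singular modules. By Lemma 7.1(a), representations of $Sp(\mathsf E)$ form a full subcategory of the graded $Z$-modules, closed under summands. So $\Phi$ is a monoidal functor from $\mathcal T$ to representations of $Sp(\mathsf E)$.

**Proposition.** *This functor is full. It induces a bijection between the isomorphism classes of nonsingular indecomposable objects of $\mathcal T$ and those of irreducible representations of $Sp(\mathsf E)$.*

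**Proof.** Lemma 4.4 gives morphisms $B\otimes B\to\mathbb C$ and $\mathbb C\to B\otimes B$ with nondegenerate images under $\Phi$. Being $Sp(\mathsf E)$-invariant, these images are nonzero multiples of the symplectic form and of its inverse. The braidings give all permutations of tensor factors, up to sign. By the first fundamental theorem of invariant theory, $\Phi$ is therefore surjective on morphisms between tensor powers of $B$. Fullness passes to sums and summands.

If $M\in\mathcal T$ is indecomposable and nonsingular, then $\operatorname{End}_{Sp(\mathsf E)}\Phi(M)$ is a nonzero quotient of a local ring. So $\Phi(M)$ is irreducible. If $M'$ is another such module and $\Phi(M)\simeq\Phi(M')$, lift this isomorphism and its inverse. The composites are not nilpotent, so $M\simeq M'$. Finally, every irreducible representation occurs in some $\mathsf E^{\otimes a}=\Phi(B^{\otimes a})$. $\square$

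Let $A_\pi\in\mathcal C_0$ be the indecomposable module with $\Phi(A_\pi)=\pi$. For every $M\in\mathcal T$ we have
$$M\approx\bigoplus_\pi A_\pi^{\oplus[\Phi(M):\pi]}.\tag{3}$$
In particular, the $A_\pi$ multiply as stated in 1.4.

**5.2.** The iterated coproduct and product, followed by projections, give morphisms $B_p\to B^{\otimes p}\to B_p$. By 4.3 their composite acts on $\Lambda^p\mathsf E$ as $p!$. By Fitting's lemma, $B_p$ is the sum of a singular module and a summand of $B^{\otimes p}$. So $\mathbf{ad}_0\in\mathcal T$.

Let $\pi_0$ be the trivial representation and $\pi_1,\dots,\pi_N$ the fundamental representations of $Sp(\mathsf E)$. Put $A_p=A_{\pi_p}$. The Lefschetz decomposition reads
$$\Lambda\mathsf E=\bigoplus_{p=0}^N\pi_p^{\oplus(N+1-p)},\qquad\dim\pi_p=\binom{2N}p-\binom{2N}{p-2}.$$
Also $\widehat{\mathbf{ad}}\approx\bigoplus L(\lambda)^{\oplus n_\lambda}$. Now (1), (2) and (3) give the decomposition in 1.3. Part (i) follows from 3.3(d), formula (1), and the fact that $T_\lambda$ is an equivalence.

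The same argument, applied to $\mathbf{ad}^{\otimes g}\approx\mathbf{ad}_0^{\otimes g}\otimes\widehat{\mathbf{ad}}^{\otimes g}$, gives the decomposition in 1.4. By skew Howe duality [H], the $Sp(\mathsf E)$-invariants of $\Lambda(\mathsf E\otimes\mathbb C^g)$ form the irreducible $Sp(2g)$-module of highest weight $(N,\dots,N)$. By Weyl's formula its dimension is the product in 1.4.

**5.3.** Let $\mathfrak g\ne sl_2$. We prove (ii) for all the modules $T_\lambda A_\pi$; this also completes the proof of 1.4.

The linear map $\Phi(\xi)$ is defined for any $\mathfrak u$-morphism $\xi$, and it respects composition. Let $V$ be a nontrivial irreducible $G$-submodule of $\operatorname{Hom}_{\mathfrak u}(A_\pi,A_{\pi'})$. The evaluation $V\otimes A_\pi\to A_{\pi'}$ is a morphism in $\mathcal C$, so it induces a graded $Z$-map $V\otimes\pi\to\pi'$. By Lemma 7.1(b) this map commutes with $\mathfrak g$, which acts only on $V$. Hence it is zero.

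Thus $\Phi(\xi)$ depends only on the $G$-invariant component of $\xi$, which is a $U$-morphism. It follows that the $A_\pi$ are pairwise nonisomorphic over $\mathfrak u$. It also follows that $\Phi$ defines a character of the algebra $\mathcal A=\operatorname{End}_{\mathfrak u}(A_\pi)$.

Put $\bar{\mathcal A}=\mathcal A/\operatorname{rad}\mathcal A$. As $G$ is reductive, $\bar{\mathcal A}^G$ is a quotient of the local ring $\mathcal A^G=\operatorname{End}_U(A_\pi)$. As $G$ is connected, it fixes the central idempotents of $\bar{\mathcal A}$. So $\bar{\mathcal A}$ is simple. Having a character, it equals $\mathbb C$, and $A_\pi$ is indecomposable over $\mathfrak u$.

Finally, $\operatorname{Hom}_{\mathfrak u}(M,M')=\bigoplus_VV\otimes\operatorname{Hom}_U(V\otimes M,M')$, where $V$ runs over the irreducible $G$-modules. Since $T_\lambda$ commutes with $V\otimes-$, it is fully faithful on $\mathfrak u$-morphisms too. Different $\lambda$ give different blocks of $\mathfrak u$. This proves (ii).

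**5.4.** The module $A_N(\lambda)$ is nonsingular, hence not projective. Suppose it is simple. Then $A_N=L(\nu)$ for some $\nu$. By (ii) and Lusztig's tensor product theorem, $\nu$ is restricted. Hence
$$d(\nu)\le\sum_{\alpha>0}\operatorname{ht}\alpha^\vee=\sum_i\frac{m_i(m_i+1)}2<\sum_im_i^2 .$$
The part of $\mathsf E$ of positive degree is Lagrangian. The exterior product of a basis of it therefore lies in $\pi_N$, and it has degree $\sum m_i^2$. This contradicts Lemma 3.4, and (iii) is proved. $\square$

## 6. Projective summands

In this section $\mathfrak g=sl_n$, and we prove Theorem 1.5.

**6.1.** Let $\mathfrak u'$ be the small quantum group of $gl_n$. Since $l$ is prime to $n$, we have $\mathfrak u'=\mathfrak u\otimes\mathbb C[\mathbb Z/l]$. This is a symmetric algebra.

Let $K$ be the split Grothendieck ring, tensored with $\mathbb Q$, of the finite dimensional $\mathfrak u'$-bimodules which are projective on each side. We regard them as functors on $\mathfrak u'$-modules. Define two linear forms on $K$:

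- $\tau_1(X)$ is the dimension of the space of bimodule maps $\mathfrak u'\to X$ which factor through a projective bimodule;
- $\tau_2(X)$ is the trace of $X$ on the span of the classes of projective modules in the complexified Grothendieck group of $\mathfrak u'$-modules.

**Lemma.** *The form $\tau=\tau_1-\tau_2$ satisfies $\tau(XY)=\tau(YX)$, and it vanishes on the projection to any sum of blocks.*

**Proof.** The form $\tau_2$ is clearly a trace. As $\mathfrak u'$ is symmetric, there are isomorphisms
$$\operatorname{Hom}(\mathfrak u',XY)\simeq\operatorname{Hom}(X^*,Y)\simeq\operatorname{Hom}(\mathfrak u',YX),$$
natural in the bimodule $Y$. Let $P\to Y$ be a surjection from a projective bimodule. Then $XP\to XY$ and $PX\to YX$ are also such surjections. So $\tau_1(XY)$ and $\tau_1(YX)$ both equal the dimension of the space of maps $X^*\to Y$ which lift to $P$.

On a block, $\tau_1$ is the dimension of the Higman ideal. This is the rank of the Cartan matrix (see [Z, §5.9] or [LQ, §2]), which is also the value of $\tau_2$. $\square$

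**6.2. Lemma.** *Let $L=L(\lambda)$, $\lambda\in Q$, be simple over $\mathfrak u$. Then $\tau_1(L\otimes-)/l$ is the multiplicity in $\mathbf{ad}$ of the projective cover of $L^*$, and*
$$\tau_2(L\otimes-)/l=\sum_{t\in\Gamma/W}\operatorname{ch}L(t).$$

**Proof.** Dividing by $l$ amounts to replacing $\mathfrak u'$ by $\mathfrak u$. Let $X^{ad}$ be a bimodule $X$ with the adjoint action. The functor $X\mapsto X^{ad}$ is exact and preserves projectives, and $\operatorname{Hom}(\mathfrak u,X)=\operatorname{Hom}_{\mathfrak u}(\mathbb C,X^{ad})$.

For the bimodule $L\otimes\mathfrak u$ of our functor, $X^{ad}=L\otimes\mathbf{ad}$. So $\tau_1$ counts the maps $L^*\to\mathbf{ad}$ which factor through a projective module. A nonzero such map extends to a split embedding of the injective hull of $L^*$, which is also its projective cover. This gives the first claim.

Projective modules are filtered by baby Verma modules $M(\mu)$, $\mu\in Q/lQ$. The class of $M(\mu)$ depends only on the $W$-orbit of $\mu+\rho$, and different orbits lie in different blocks (see [La]). These classes thus form a basis of the span of the projectives. We have
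$$[L\otimes M(\mu)]=\sum_\gamma\dim L_\gamma\,[M(\mu+\gamma)].$$
On the dual space, the $W$-orbit sums of the functions $\mu\mapsto t(\mu+\rho)$, $t\in\Gamma$, form an eigenbasis with eigenvalues $\operatorname{ch}L(t)$. $\square$

**6.3.** Let $V$ be the vector representation. The functors $\mathcal E=V\otimes-$ and $\mathcal F=V^*\otimes-$ define an action of the quantum Heisenberg category of central charge zero (see the introduction to [BSW]). This action is built from the $R$-matrix and duality alone, so it is defined on $\mathfrak u'$-modules. Now [BSW, Theorem A] gives the following.

The affine Hecke algebra acts on $\mathcal E^k$. The generalized eigenspaces of its polynomial generators are the words of length $k$ in certain summands $\mathcal E_i$ of $\mathcal E$, with adjoints $\mathcal F_i$. The indices $i$ are the vertices of a union of diagrams of type $A^{(1)}_{l-1}$. The identity functor is a finite sum of projections $1_\nu$ to sums of blocks, indexed by weights $\nu$. In $K$ we have
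$$\mathcal E_i1_\nu=1_{\nu+\alpha_i}\mathcal E_i,\qquad(\mathcal E_i\mathcal F_j-\mathcal F_j\mathcal E_i)1_\nu=\delta_{ij}\langle\nu,\alpha_i^\vee\rangle1_\nu .$$

**Lemma.** *If $w$ is a word with $k$ letters $\mathcal E_i$ and $k$ letters $\mathcal F_j$, and $k<l$, then $\tau(w1_\nu)=0$.*

**Proof.** Use induction on $k$; the case $k=0$ is 6.1. By induction we may commute letters $\mathcal E_i$ past letters $\mathcal F_j$. So take $w=\mathcal F_{\mathbf j}\mathcal E_{\mathbf i}$, and put $\beta=\alpha_{i_1}+\dots+\alpha_{i_k}$. The trace property and induction give
$$\tau(\mathcal F_{\mathbf j}\mathcal E_{\mathbf i}1_\nu)=\tau(\mathcal E_{\mathbf i}\mathcal F_{\mathbf j}1_{\nu+\beta})=\tau(\mathcal F_{\mathbf j}\mathcal E_{\mathbf i}1_{\nu+\beta}).$$
A nonempty sum of simple roots can vanish as a weight only if its length is divisible by $l$. So $\beta\ne0$, and $1_{\nu+s\beta}=0$ for large $s$. Iterating the displayed identity proves the lemma. $\square$

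**6.4.** For $k<l$, the functor $\Lambda^kV\otimes-$ is the image of an idempotent of the Hecke algebra acting on $\mathcal E^k$. The affine Hecke algebra acts on $\mathcal E^k$ through a finite dimensional quotient.

The formal characters of the simple modules over the affine Hecke algebra are linearly independent [Gro]. Dually, the projective modules cut out by the generalized eigenspace idempotents span the rational Grothendieck group of projectives over this quotient. Hence the class of $\Lambda^kV\otimes-$ in $K$ is a combination of words of length $k$ in the $\mathcal E_i$. Passing to adjoints, the same holds for $\Lambda^kV^*\otimes-$ and the $\mathcal F_i$.

For dominant $\nu\le\lambda$ we have $a(\nu)\le a(\lambda)$. The columns of the positive and negative parts of $\nu$ define a tilting module
$$\bigotimes_s\Lambda^{k_s}V\otimes\bigotimes_{s'}\Lambda^{k'_{s'}}V^*,\qquad\sum k_s=\sum k'_{s'}=a(\nu).$$
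It has highest weight $\nu$, with multiplicity one. Tilting modules are determined by their characters. So, in the split Grothendieck group, $L(\lambda)$ is an integer combination of these modules.

Lemma 6.3 now gives $\tau(L(\lambda)\otimes-)=0$. The hypotheses and the sum in 1.5 are unchanged when $L(\lambda)$ is replaced by its dual. So Theorem 1.5 follows from 6.2. $\square$

## 7. A lemma on the principal nilpotent

This section uses nothing from Sections 3–6.

**7.1.** The action of $\mathfrak z$ on $\mathsf E$ and the grading operator $\eta_{\mathsf E}$ lie in $\mathfrak{sp}(\mathsf E)$. Through the diagonal action, any finite dimensional module over $\mathfrak g\oplus\mathfrak{sp}(\mathsf E)$ is a $\mathfrak z$-module, graded by $(\eta,\eta_{\mathsf E})$.

**Lemma.** *(a) A $\mathfrak z$-linear map of degree zero between $\mathfrak{sp}(\mathsf E)$-modules is $\mathfrak{sp}(\mathsf E)$-linear.*

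*(b) If $\mathfrak g\ne sl_2$, the same holds for modules over $\mathfrak g\oplus\mathfrak{sp}(\mathsf E)$.*

**Proof.** By 2.5 there is a unique $f_{\mathsf E}$ completing $e$ and $\eta_{\mathsf E}$ to an $sl_2$-triple on $\mathsf E$. By uniqueness it lies in $\mathfrak{sp}(\mathsf E)$. Let $\mathfrak s\subset\mathfrak g\oplus\mathfrak{sp}(\mathsf E)$ be generated by the diagonal copy of $\mathfrak z$ and by $\tilde f=(f,f_{\mathsf E})$.

A vector of degree zero killed by $e$ is killed by $\tilde f$. So the maps in question are $\mathfrak s$-linear. For $sl_2$ this proves (a), since $\dim\mathsf E=2$.

Let $\mathfrak g\ne sl_2$. It suffices to prove $\mathfrak s=\mathfrak g\oplus\mathfrak{sp}(\mathsf E)$. Since $\mathfrak g=\sum_k(\operatorname{ad}f)^k\mathfrak z$, the algebra $\mathfrak s$ maps onto $\mathfrak g$. So we must show that its ideal $\mathfrak k=\mathfrak s\cap\mathfrak{sp}(\mathsf E)$ is all of $\mathfrak{sp}(\mathsf E)$. Let $e_\theta,f_\theta$ be Chevalley root vectors for the highest root, and put $h_\theta=[e_\theta,f_\theta]$. Note that $e_\theta\in\mathfrak z$.

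*Step 1: $f_\theta$ generates the $\mathfrak s$-module $\mathsf E$.* Let $\mathsf E'$ be the submodule it generates, and $\mathfrak g'\supset\mathfrak z$ its preimage in $\mathfrak g$. Since $[\mathfrak z,\mathfrak g']\subset\mathfrak g'$, the bracket induces a map
$$\mathsf E'\otimes\mathsf E'\to\mathsf E/\mathsf E'.$$
This map commutes with $e$ and has degree $-1$. A finite dimensional $sl_2$-module has no nonzero vector of negative weight killed by $e$. So the map vanishes, and $\mathfrak g'$ is a subalgebra.

Now $\mathfrak g'$ contains the irreducible module $Y$ over the principal $sl_2$ generated by $f_\theta$, and $e_\theta\in Y$. The submodule $[Y,Y]$ is not orthogonal to $\eta$, because $\kappa(\eta,h_\theta)\ne0$. The exponent $1$ occurs only once, so $[Y,Y]$ contains the principal $sl_2$. Thus $\mathfrak g'$ contains $f$ and $\mathfrak z$, and $\mathfrak g'=\mathfrak g$.

*Step 2: $\mathfrak k$ contains an operator of rank one.* The element $z=[e_\theta,[e_\theta,\tilde f]]\in\mathfrak s$ has degree $4h-6$. This exceeds the top degree $2h-2$ of $\mathfrak g$, so $z\in\mathfrak k$.

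The extreme degrees of $\mathsf E$ are $\pm(2h-3)$, and both components are lines. Let $x_+$ span the top one, and let $x_-=f_\theta$, which spans the bottom one. Then $e_\theta^2=0$ on $\mathsf E$, so $z=-2e_\theta f_{\mathsf E}e_\theta$. Therefore
$$\langle zx_-,x_-\rangle=2\langle f_{\mathsf E}h_\theta,h_\theta\rangle=2\kappa(ef_{\mathsf E}h_\theta,h_\theta).$$
The degree one part of $\mathsf E$ is the Cartan subalgebra. On its isotypic component of exponent $m$, the operator $ef_{\mathsf E}$ is the scalar $m^2$. These components are real and mutually orthogonal, and $\kappa$ is positive definite on the real Cartan subalgebra. So the number above is positive, and $z\ne0$.

Identify $\mathfrak{sp}(\mathsf E)$ with $S^2\mathsf E$, where $xy$ acts by $v\mapsto\langle x,v\rangle y+\langle y,v\rangle x$. For degree reasons $z$ is a multiple of $x_+^2$. Being stable under $sl_2$, the ideal $\mathfrak k$ contains both $x_+^2$ and $x_-^2$.

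*Step 3.* Put $\mathsf E''=\{x\in\mathsf E:\ x_-x\in\mathfrak k\}$ and $c=\langle x_+,x_-\rangle\ne0$. Then $\mathsf E''$ contains $x_-$. It also contains $x_+$, since $[x_+^2,x_-^2]=4c\,x_+x_-$. For $x,y\in\mathsf E''$ orthogonal to $x_\pm$ we have
$$[x_+^2,x_-x]=2c\,x_+x,\qquad[x_+x,x_-y]=c\,xy+\langle x,y\rangle x_+x_- .$$
Hence $S^2\mathsf E''\subset\mathfrak k$.

Let $a\in\mathfrak s$. From $[a,x_-^2]=2x_-(ax_-)$ we get $ax_-\in\mathsf E''$. For $x\in\mathsf E''$ it follows that
$$x_-(ax)=[a,x_-x]-(ax_-)x\in\mathfrak k .$$
So $\mathsf E''$ is an $\mathfrak s$-submodule containing $f_\theta$. By Step 1 it equals $\mathsf E$, and $\mathfrak k=S^2\mathsf E$. $\square$

## References

[An] H. H. Andersen, *The strong linkage principle for quantum groups at roots of 1*, J. Algebra 260 (2003).

[AP] H. H. Andersen, J. Paradowski, *Fusion categories arising from semisimple Lie algebras*, Comm. Math. Phys. 169 (1995).

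[AG] S. Arkhipov, D. Gaitsgory, *Another realization of the category of modules over the small quantum group*, Adv. Math. 173 (2003).

[BHLW] A. Beliakova, K. Habiro, A. Lauda, B. Webster, *Current algebras and categorified quantum groups*, J. London Math. Soc. 95 (2017).

[B] R. Bezrukavnikov, *Cohomology of tilting modules over quantum groups and t-structures on derived categories of coherent sheaves*, Invent. Math. 166 (2006).

[BFS] R. Bezrukavnikov, M. Finkelberg, V. Schechtman, *Factorizable sheaves and quantum groups*, Lecture Notes in Math. 1691 (1998).

[BL] R. Bezrukavnikov, A. Lachowska, *The small quantum group and the Springer resolution*, Contemp. Math. 433 (2007).

[BSW] J. Brundan, A. Savage, B. Webster, *Heisenberg and Kac–Moody categorification*, arXiv:1907.11988.

[DL] C. De Concini, V. Lyubashenko, *Quantum function algebra at roots of 1*, Adv. Math. 108 (1994).

[GK] V. Ginzburg, S. Kumar, *Cohomology of quantum groups at roots of unity*, Duke Math. J. 69 (1993).

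[Gro] I. Grojnowski, *Affine $\widehat{sl}_p$ controls the representation theory of the symmetric group and related Hecke algebras*, arXiv:math/9907129.

[Gru] J. Gruber, *Linkage and translation for tensor products of representations of simple algebraic groups and quantum groups*, arXiv:2304.07796.

[H] R. Howe, *Perspectives on invariant theory*, The Schur Lectures (1992), Israel Math. Conf. Proc. 8 (1995).

[Ke] T. Kerler, *Homology TQFT's and the Alexander–Reidemeister invariant of 3-manifolds via Hopf algebras and skein theory*, Canad. J. Math. 55 (2003).

[La] A. Lachowska, *A counterpart of the Verlinde algebra for the small quantum group*, Duke Math. J. 118 (2003).

[LQ] A. Lachowska, Y. Qi, *Remarks on the derived center of small quantum groups*, arXiv:1912.08783.

[LL] E. Looijenga, V. Lunts, *A Lie algebra attached to a projective variety*, Invent. Math. 129 (1997).

[Lu] G. Lusztig, *Quantum groups at roots of 1*, Geom. Dedicata 35 (1990).

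[Ly] V. Lyubashenko, *Invariants of 3-manifolds and projective representations of mapping class groups via quantum groups at roots of unity*, Comm. Math. Phys. 172 (1995).

[O] V. Ostrik, *Decomposition of the adjoint representation of the small quantum $sl_2$*, arXiv:q-alg/9512026.

[Z] A. Zimmermann, *Representation theory: a homological algebra point of view*, Springer, 2014.
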